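\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\m}{\underline}
\newcommand{\fl}{\xrightarrow}
\newcommand{\lcm}{\operatorname{lcm}}
\begin{document}

\title{Cobordisms of genus two and of bounded genus between torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the pairs of torus knots of cobordism distance two, apart from a single pair whose distance is two or three, and we complete Feller and Park's classification in distance one. For every $g$, we also find all but finitely many of the pairs of distance $g$, with an explicit bound on the remaining ones. In each case where we determine the distance, it equals the lower bound given by $\nu^+$.
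\end{abstract}

\maketitle

\section{Introduction}

The \emph{cobordism distance} $d(K,J)$ of two knots is the least genus of a smooth connected oriented surface in $S^3\times[0,1]$ running from one to the other. It equals the smooth $4$-ball genus of $K\#-J$. No formula for it is known when $K$ and $J$ are arbitrary torus knots.

Earlier work gives partial answers. Baader constructed cobordisms between $T_{a,bc}$ and $T_{b,ac}$ and estimated the distance coarsely~\cite{Baa}. Feller computed it when the braid indices add up to at most six~\cite{Fel}. Bodn\'ar, Celoria and Golla evaluated the lower bound coming from Hom and Wu's invariant $\nu^+$, and found a three-parameter family on which it is sharp~\cite{BCG,HW}. Closest to the present paper, Feller and Park listed the pairs of distance one, leaving $\{T_{3,14},T_{5,8}\}$ undecided~\cite{FP}.

We settle that pair and carry the classification to distance two. There is one case that we could not decide.

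\begin{question}\label{q:pair}
Do $T_{4,23}$ and $T_{8,11}$ cobound a surface of genus two?
\end{question}

We write $(p,q;p',q')$ for a pair $\{T_{p,q},T_{p',q'}\}$ of distinct non-trivial positive torus knots, normalized by $2\le p<q$ and $p\le p'<q'$. In the families below, $n$ runs over the integers that give such a pair.

\begin{theorem}\label{thm:main}
The following pairs have cobordism distance one:
\begin{enumerate}[font=\upshape]
\item\label{f1} $(2,n;2,n+2)$, $(3,n;3,n+1)$, $(n,3n+3;n+1,3n)$, $(n,2n+4;n+2,2n)$;
\item\label{f2} $(2,5;3,4)$, $(2,7;3,4)$, $(2,7;3,5)$, $(2,9;3,5)$, $(2,11;3,7)$, $(2,13;3,8)$, $(2,11;4,5)$, $(3,7;4,5)$, $(3,10;4,7)$, $(4,9;5,7)$, $(3,14;5,8)$.
\end{enumerate}
The following pairs have cobordism distance two:
\begin{enumerate}[font=\upshape,resume]
\item\label{f3} $(2,n;2,n+4)$, $(3,n;3,n+2)$, $(5,n;5,n+1)$;
\item\label{f4} $(n,5n+5;n+1,5n)$, $(n,3n+6;n+2,3n)$, $(n,2n+8;n+4,2n)$, and $(3,14;6,7)$;
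\item\label{f5} $(2,3;3,4)$, $(2,9;3,4)$, $(2,5;3,5)$, $(2,11;3,5)$, $(2,9;3,7)$, $(2,13;3,7)$, $(2,11;3,8)$, $(2,15;3,8)$, $(2,17;3,10)$, $(2,17;3,11)$, $(2,19;3,11)$, $(2,21;3,13)$, $(2,23;3,14)$, $(2,9;4,5)$, $(2,13;4,5)$, $(2,15;4,7)$, $(2,17;4,7)$, $(2,21;4,9)$, $(3,11;5,6)$;
\item\label{f6} $(3,5;4,5)$, $(3,8;4,5)$, $(3,8;4,7)$, $(3,11;4,7)$, $(3,13;4,9)$, $(3,16;4,11)$, $(4,7;5,6)$, $(4,9;5,8)$, $(4,11;5,9)$, $(5,8;6,7)$, $(5,13;6,11)$, $(6,13;7,11)$, $(7,15;8,13)$;
\item\label{f7} $(3,17;4,13)$, $(3,16;5,9)$, $(4,17;5,13)$, $(4,21;5,17)$, $(4,23;5,18)$, $(4,11;6,7)$, $(4,17;6,11)$, $(5,23;6,19)$, $(5,28;6,23)$, $(5,13;7,9)$, $(5,16;7,11)$, $(5,17;7,12)$, $(7,31;8,27)$, $(7,17;9,13)$, $(8,35;9,31)$;
\item\label{f8} $(2,17;5,6)$, $(2,21;5,7)$, $(3,11;4,9)$, $(3,14;4,11)$, $(3,23;4,17)$, $(3,26;4,19)$, $(3,11;5,7)$, $(3,13;5,7)$, $(3,13;5,8)$, $(3,19;5,11)$, $(3,23;5,13)$, $(4,11;5,8)$, $(4,29;5,23)$, $(5,24;7,17)$, $(5,27;7,19)$, $(5,18;8,11)$, $(5,21;8,13)$.
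\end{enumerate}
The pair
\begin{enumerate}[font=\upshape,resume]
\item\label{f9} $(4,23;8,11)$
\end{enumerate}
has distance two or three, and every other pair has distance at least three.
\end{theorem}

Nothing is lost by considering only non-trivial positive knots. Mirroring preserves $d$. If one torus knot is trivial, or if the two have opposite signs, then their distance is the sum of their genera~\cite{KM}.

\subsection*{Cobordisms of arbitrary genus}
Each infinite family in Theorem~\ref{thm:main} satisfies $p=p'$ or $pq=p'q'$. This persists in every genus. For $p=p'$, it is well known that the distance is $(p-1)|q-q'|/2$; see~\cite{Fel}. For $p<p'$, we prove the following.

\begin{theorem}\label{thm:g}
Let $g\ge1$, and let $(p,q;p',q')$ be a pair with $80g^{5/2}<p<p'$. Put $k=p'-p$ and $m=q-q'$. Then $d(T_{p,q},T_{p',q'})\le g$ if and only if
\[
pq=p'q'\quad\text{and}\quad \lcm(k,m)-\frac{k+m}{2}\le g,
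\]
and in that case the distance equals $\lcm(k,m)-(k+m)/2$. Only finitely many pairs with $p<p'$ and $p\le80g^{5/2}$ have distance at most $g$.
\end{theorem}

\subsection*{The lower bound from $\nu^+$}
As in~\cite{FP}, our obstruction is Hom and Wu's inequality~\cite{HW}
\[
d_\nu(K,J):=\max\{\nu^+(K\#-J),\nu^+(J\#-K)\}\le d(K,J).
\]
Feller and Park showed that the pairs with $d_\nu\le1$ are exactly those in \eqref{f1} and \eqref{f2}, and that these have $d_\nu=1$~\cite{FP}. We take the next step.

\begin{proposition}\label{prop:nu}
Every pair with $d_\nu\le2$ occurs in \eqref{f1}--\eqref{f9}.
\end{proposition}

It follows that $d=d_\nu$ whenever $d_\nu\le2$, except possibly for \eqref{f9}. The proof of Theorem~\ref{thm:g} gives the same equality whenever $p>80\,d_\nu^{5/2}$. We have neither proved nor disproved it in general.

\begin{question}
Is $d=d_\nu$ for all pairs of torus knots?
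\end{question}

\subsection*{Seifert fibrations and quasipositive braids}
Most of the work lies in the constructions, which use two tools. The first encodes links by sequences of integers. It is modelled on the monotone links of Galashin and Lam~\cite{GL}. We add a move that carries strands across the singular fibre of a Seifert fibration of $S^3$, which generalizes Baader's cobordisms.

The second tool is a calculation in the quasipositive order on braids. It builds on the deletion of generators used in~\cite{Baa,Fel,FP}, and on Feller and Park's device of sliding crossings through a cabled crossing.

\section{Proof of Theorem~\ref{thm:main} Part 1: constructing cobordisms}

This section supplies the upper bounds.

\begin{proposition}\label{prop:exist}
The distance is at most one for the pairs in \eqref{f1} and \eqref{f2}, at most two for those in \eqref{f3}--\eqref{f8}, and at most three for \eqref{f9}.
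\end{proposition}

The \emph{cost} of a cobordism is minus its Euler characteristic. A saddle costs $1$, and a genus $g$ cobordism between knots costs $2g$. We use the following standard fact. If a connected immersed cobordism of genus $g$ between $K$ and $J$ has $c_+$ positive and $c_-$ negative double points, then
\begin{equation}\label{eq:tube}
d(K,J)\le g+\max\{c_+,c_-\}.
\end{equation}
Indeed, one tube along an arc in the surface removes two double points of opposite signs, and each remaining double point can be smoothed by adding one handle.

\subsection{Pairs with $pq=p'q'$}
Special cases of the next lemma appear in~\cite{Baa,BCG}. It does not need the normalization $p<q$, $p'<q'$.

\begin{lemma}\label{lem:equal}
If $pq=p'q'$, $k=p'-p>0$ and $m=q-q'$, then
\[
d(T_{p,q},T_{p',q'})\le\lcm(k,m)-(k+m)/2.
\]
\end{lemma}

\begin{proof}
Write $m=hb$ and $k=hc$ with $h=\gcd(k,m)$. Since $kq'=mp$, we have $(p,q,p',q')=(cx,by,cy,bx)$ for coprime integers $x$ and $y=x+h$.

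Let $C$ be the curve $y\arg U=x\arg V$ on the torus $|U|=|V|$ in $S^3\subset\mathbb C^2$. Move $C$ by the real rotations of $\mathbb C^2$ through the angles from $0$ to $\pi/2$. This exchanges the roles of $x$ and $y$. The curve meets the two coordinate circles only at the angle $\pi/4$, when they pull back to the Hopf fibres $U=\pm V$. Hence the annulus traced out in $S^3\times[0,1]$ meets each of the two coordinate annuli transversely in $h$ points.

Take the preimage of this annulus under the branched covering induced by $(u,v)\mapsto(u^b,v^c)$. It is a cobordism from $T_{cx,by}$ to $T_{cy,bx}$, and it is connected because every component meets both ends. Its cost is $hc(b-1)+hb(c-1)=2\lcm(k,m)-k-m$.
\end{proof}

\subsection{Chains}
Fix an integer $c\ge1$. We view $\mathbb R\times(\mathbb R/\mathbb Z)^2$, with coordinates $(r,\theta,\phi)$, as $S^2\times S^1$ minus the two $\phi$-circles at $r=\pm\infty$. Let $F_j$ be the $\phi$-circle $\{r=j,\ \theta=0\}$. Its exterior in $S^2\times S^1$ is a solid torus. We take a $\phi$-circle as its longitude $\lambda$, and orient its meridian $\mu$ so that the $\theta$-circles represent $\mu$ for $r<j$ and $-\mu$ for $r>j$.

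Filling along $\lambda-c\mu$ gives $S^3$. Consider a simple curve, possibly disconnected, on a torus $r=\text{const}$, which winds $P$ times in $\phi$ and $N$ times in $\theta$. With $S^3$ suitably oriented, it becomes $T_{P,cP+N}$ if $r<j$, and $T_{P,cP-N}$ if $r>j$.

We now consider braids in the $(r,\phi)$-annulus, with time $\theta$ and base points $(t-\frac12,0)$ for $1\le t\le N$. Let $Y_t$ move the $t$th point once around its $\phi$-circle. Let $s_t$ be the half twist of the points $t$ and $t+1$, with the handedness for which $Y_t=s_tY_{t+1}s_t$. The $Y_t$ commute with one another, and $Z_t=Y_1\cdots Y_t$ commutes with $s_u$ for $u\ne t$.

A \emph{chain} is a sequence of integers $(x_0,\dots,\m{x_j},\dots,x_N)$ with $x_0=0$, with $x_N$ even, and with one marked entry. Choose integers $n_t$ with $|x_t-2n_t|\le1$. The \emph{link of the chain} is the closure of
\begin{equation}\label{eq:chain}
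\prod_{t=1}^{N}Y_t^{\,n_t-n_{t-1}}\prod_{t=1}^{N-1}s_t^{\,x_t-2n_t}
\end{equation}
in the $3$-sphere obtained by the above surgery on $F_j$.

This link does not depend on the order of the $s_t$. To see this, write the braid as a product of one block for each $t$, consisting of a power of $Z_t$, a power of $s_t$ and, for $t=j$, the circle $F_j$. Non-adjacent blocks commute, so any two orders are related by commutations and cyclic permutations. The link does not depend on the $n_t$ either, because $s_t=Y_ts_t^{-1}Y_{t+1}^{-1}$.

The torus link $T_{P,cP\pm N}$ is the link of the chain
\begin{equation}\label{eq:torus}
x_t=\lfloor tP/N\rfloor+\lceil tP/N\rceil\qquad(0\le t\le N),
\end{equation}
marked at $x_N$ for the sign $+$ and at $x_0$ for the sign $-$. For coprime $P$ and $N$, push the torus curve in the $r$-direction to the spiral $(t,t,tP/N)$, $0\le t\le N$, closed up by a radial segment. At each integer time $0<t<N$, lower $\phi$ to just above $\lfloor tP/N\rfloor$. The spiral then contributes the $Y_t$ in \eqref{eq:chain}, and the segment contributes the $s_t$, all with the same sign. The case $P=1$, $N=2$ shows that this sign is positive. In general, place the components on successive tori.

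\begin{lemma}\label{lem:moves}
The following operations on a chain have the stated effect on its link.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Deleting $x_1$, when $x_1=1$ and $x_0$ is unmarked, is an isotopy. So is deleting $x_{N-1}$, when $x_{N-1}=x_N-1$ and $x_N$ is unmarked. A mark on the deleted entry passes to the adjacent end.
\item Changing an interior entry by $1$ is a saddle.
\item Raising or lowering an odd interior entry by $2$ is a crossing change. Raising and lowering give double points of opposite signs.
\item \textup{(Flip.)} Move the mark from $j$ to $j+c\le N$. Subtract $2$ from $x_t$ for $t\ge j+c$, and subtract $1$ from $x_t$ for $j<t<j+c$. For one pair of adjacent odd entries in the latter range, we may instead subtract $2$ from either one and $0$ from the other. This is achieved by $c-1$ saddles.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the first or last strand is a curl around a pole of $S^2$, and it bounds a disk missing $F_j$. In (b), a letter $s_t^{\pm1}$ is inserted or deleted. In (c), the letters $s_t$ and $s_t^{-1}$ are exchanged.

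For (d), let $R$ be the rotation of $c$ equally spaced points on a $\phi$-circle through $1/c$ of a turn. On the boundary of a neighbourhood of $F_j$, the curve $\lambda-c\mu$ is cut by $\{r=j\}$ into $c$ arcs with $r>j$ and $c$ arcs with $r<j$. Regarded as braids with the same endpoints, the first family equals the second multiplied by $R$. The curve bounds a $2c$-gon in the surgery torus, so $c-1$ saddles replace the first family by the second.

Apply this to the strands $j+1,\dots,j+c$, after bringing them into position by an arbitrary braid on these strands. The effect is to replace $F_j$ by $F_{j+c}$ and to append an arbitrary conjugate of $R^{-1}$ on these strands. By \eqref{eq:torus} with $P=1$, we may append $QY_{j+c}^{-1}$, where $Q$ is the product of the $s_t^{-1}$, $j<t<j+c$, in any order.

Take $n_t=\lfloor x_t/2\rfloor$. Arrange that \eqref{eq:chain} ends with the product $W$ of those $s_t$, $j<t<j+c$, for which $x_t$ is odd. Moving $Y_{j+c}^{-1}$ cyclically to the front lowers $x_t$ by $2$ for $t\ge j+c$. Choosing $Q=W^{-1}Q'$ lowers the intermediate entries by $1$. For the variant, let $x_u$ and $x_t$ be the adjacent odd entries, and choose $W=s_us_tW'$ and $Q=W'^{-1}s_u^{-1}s_t^{-1}Q'$. Then $WQ=s_t^{-1}s_uQ'$, as required.
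\end{proof}

Before a flip we may repeat the last entry, which creates a split unknot. After a flip we may delete a repeated initial $0$, which caps one off. Each such step lowers the cost by one, and we count it as part of the flip. In all our uses, the created or capped strands take part in the flip together with some other strand. Every component of the cobordism therefore meets both ends, and the composite cobordisms between knots are connected.

Let $\Lambda_{p,q}=\{(u,v)\in\mathbb Z_{>0}^2: u/q+v/p<1\}$. This is the Young diagram with rows of lengths $\lfloor iq/p\rfloor$ for $i=p-1,\dots,1$.

\begin{lemma}\label{lem:young}
We have $d(T_{p,q},T_{p',q'})\le\max\{|\Lambda_{p,q}\setminus\Lambda_{p',q'}|,\,|\Lambda_{p',q'}\setminus\Lambda_{p,q}|\}$.
\end{lemma}

\begin{proof}
Take $c=1$, so that flips are isotopies, and start from \eqref{eq:torus} with $P=p$ and $N=q-p$. Alternating the inverse of (a) with flips leads to the chain
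\[
(0,x_1,\dots,x_{N-1},2p-1,2p-3,\dots,3,\m2).
\]
Read from the right, its interior entries are $2l_s+1$ for $s=2,3,\dots$, where $l_s$ is the number of points of $\Lambda_{p,q}$ on the line $u+v=s$. By (a), we may insert entries $1$ on the left until the chains of the two knots have equal length. Now apply (c) and \eqref{eq:tube}.
\end{proof}

\begin{lemma}\label{lem:table}
The pairs in \eqref{f7} have distance at most two.
\end{lemma}

\begin{proof}
Each row of Table~\ref{tab:chains} starts at the chain \eqref{eq:torus} of $T_{p',q'}$ and ends, up to (a), at that of $T_{p,q}$. The only exception is the row for $(5,17;7,12)$. It starts at $T_{6,14}$, which is reached from $T_{7,12}$ by the flip $(\m0,7,14)\fl1(0,6,\m{12})$ with $c=2$. In every case, either the total cost is $4$ and there is no crossing change, or it is $2$ and there is at most one crossing change of each sign. We conclude by \eqref{eq:tube}.
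\end{proof}

\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lc>{\raggedright\arraybackslash}p{11.8cm}}
pair&$c$&chains\\\hline
$(3,17;4,13)$&4&$(\m0,3,5,8)\fl2(0,3,3,7,\m6)\searrow(0,3,3,5,\m6)$\\
$(4,21;5,17)$&4&$(\m0,3,7,10)\fl2(0,3,5,9,\m8)\searrow(0,3,5,7,\m8)$\\
$(4,17;5,13)$&3&$(\m0,5,10)=(\m0,5,9,10)\fl2(0,5,7,\m8)=(0,1,5,7,\m8)\nearrow(0,3,5,7,\m8)$\\
$(5,23;6,19)$&4&$(\m0,3,5,7,9,12)\searrow(\m0,1,5,7,9,12)\fl2(0,3,7,\m7,10)\nearrow(0,3,7,\m9,10)$\\
$(7,31;8,27)$&4&$(\m0,3,7,9,13,16)\searrow(\m0,1,7,9,13,16)\fl2(0,5,9,\m{11},14)\nearrow(0,5,9,\m{13},14)$\\
$(8,35;9,31)$&4&$(\m0,3,7,11,15,18)\searrow(\m0,1,7,11,15,18)\fl2(0,5,11,\m{13},16)\nearrow(0,5,11,\m{15},16)$\\
$(4,23;5,18)$&5&$(\m0,1,3,5,5,7,9,10)\searrow(\m0,1,1,5,5,7,9,10)\fl2(0,3,5,\m5,7,8)\nearrow(0,3,5,\m7,7,8)$\\
$(5,28;6,23)$&5&$(\m0,1,3,5,7,9,11,12)\searrow(\m0,1,1,5,7,9,11,12)\fl2(0,3,7,\m7,9,10)\nearrow(0,3,7,\m9,9,10)$\\
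$(3,16;5,9)$&3&$(\m0,1,3,5,7,9,10)\fl1(0,2,\m3,5,7,8)\fl2(0,2,3,5,5,\m6)\rightsquigarrow(0,3,3,5,5,\m6)$\\
$(4,17;6,11)$&3&$(\m0,1,3,5,7,9,11,12)\searrow(\m0,1,1,5,7,9,11,12)\fl0(0,\m3,5,7,9,10)\fl2(0,3,5,5,\m7,8)\nearrow(0,3,5,7,\m7,8)$\\
$(5,17;7,12)$&3&$(\m0,3,6,9,12)\searrow(\m0,1,6,9,12)\fl1(0,5,\m7,10)\nearrow(0,5,\m9,10)$\\
$(5,16;7,11)$&2&$(\m0,5,9,14)\fl1(0,4,\m7,12)\fl0(0,4,7,11,\m{10})\rightsquigarrow(0,5,7,11,\m{10})\searrow(0,5,7,9,\m{10})=(0,1,5,7,9,\m{10})\nearrow(0,3,5,7,9,\m{10})$\\
$(4,11;6,7)$&2&$(\m0,3,5,7,9,12)\searrow(\m0,1,5,7,9,12)\fl0(0,\m3,5,7,10)\fl1(0,3,4,\m5,8)\rightsquigarrow(0,3,5,\m5,8)\nearrow(0,3,5,\m7,8)$\\
$(5,13;7,9)$&2&$(\m0,3,5,9,11,14)\searrow(\m0,1,5,9,11,14)\fl0(0,\m3,7,9,12)\fl1(0,3,6,\m7,10)\rightsquigarrow(0,3,7,\m7,10)\nearrow(0,3,7,\m9,10)$\\
$(7,17;9,13)$&2&$(\m0,3,7,11,15,18)\searrow(\m0,1,7,11,15,18)\fl0(0,\m5,9,13,16)\fl1(0,5,8,\m{11},14)\rightsquigarrow(0,5,9,\m{11},14)\nearrow(0,5,9,\m{13},14)$\\\hline
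\end{tabular}
\smallskip
\caption{A numbered arrow is a flip of that cost, $\rightsquigarrow$ is a saddle, $\nearrow$ and $\searrow$ are crossing changes, and $=$ is move (a).}
\label{tab:chains}
\end{table}

\subsection{Quasipositive braids}
In this subsection, $a,b,c,d,e,f$ denote the Artin generators $a_1,\dots,a_6$, a bar denotes an inverse, and $\sim$ denotes conjugacy. We regard $B_n$ as a subgroup of $B_{n+1}$ and put
\[
\delta_n=a_1\cdots a_{n-1},\qquad \rho_n=a_{n-1}\cdots a_1,\qquad z_n=\delta_n^n=\rho_n^n.
\]
Both $\delta_p^q$ and $\rho_p^q$ close to $T_{p,q}$. We will use without comment that $\delta_n^ka_i=a_{i+k}\delta_n^k$ and $a_i\rho_n^k=\rho_n^ka_{i+k}$, with indices modulo $n$ and $i+k\not\equiv0$.

Write $\beta\succeq\gamma$ if $\beta\bar\gamma$ is a product of conjugates of Artin generators. This order is preserved by multiplication on either side. It is also preserved by reversing words, which exchanges $\delta_n$ and $\rho_n$.

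Suppose that $\beta\in B_n$ closes to a knot, and that $\gamma\in B_l$ is reached from $\beta$ by steps $\succeq$ and $\sim$. Attach one saddle for each conjugate of a generator that is removed, and cap off the $n-l$ unused strands. This gives a connected cobordism between the closures, whose cost is the drop in exponent sum minus $n-l$. In particular, if $\beta$ and $\gamma$ are the standard braids of two torus knots, its genus is the difference of their genera.

For $k\le n$, induction on $k$ gives $\delta_{n+1}^k=\delta_n^ka_na_{n-1}\cdots a_{n-k+1}$. In particular, $\delta_{n+1}^n=z_n\rho_{n+1}$ and $z_{n+1}=z_n\rho_{n+1}\delta_{n+1}$. Deleting $a_n$ yields
\begin{gather}
\delta_{n+1}^k\succeq\delta_n^ka_{n-1}\cdots a_{n-k+1}=\rho_k\delta_n^k,\label{eq:A}\\
z_{n+1}\bar a_n\succeq z_n\rho_n\delta_n=z_n^2\bar z_{n-1}.\label{eq:B}
\end{gather}
For $j<n$, write $z_{n+1}^ja_n=\bar\delta_n\,\delta_{n+1}^{j+1}(\delta_{n+1}^n)^j$ and apply \eqref{eq:A}. This gives
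\begin{equation}\label{eq:C}
z_{n+1}^ja_n\succeq z_n^j\,\delta_n^j\,a_{n-1}\cdots a_{n-j}\,\rho_n^j.
\end{equation}

\begin{lemma}\label{lem:braids}
The distance is at most one for $(3,14;5,8)$, at most two for the pairs in \eqref{f8}, and at most three for \eqref{f9}.
\end{lemma}

\begin{proof}
We abbreviate $z=z_3$, $\delta=\delta_5$ and $\rho=\rho_5$. In $B_3$ we have
\[
z\bar b=a^2ba^2,\qquad za=bab^3ab,\qquad ab^na=z\,\bar ba^{n-2}\bar b.
\]

\noindent\textbf{Removing one strand.}
By \eqref{eq:A}, $\delta_4^9\succeq\rho_3^{12}\succeq\rho_3^{11}$. Also $\delta_5^8\succeq\rho_4^{10}$, at cost one, and three more saddles lead to $T_{4,11}$. Using \eqref{eq:A} and reversal of words, we find in turn
\begin{gather*}
\delta_4^{11}=z\rho_4^9\succeq z^5\succeq\delta_3^{14},\qquad
\delta_4^{17}\succeq z^5\delta_4^6\succeq\rho_3^{23},\qquad
\delta_4^{19}=z\rho_4^{17}\succeq\delta_3^{26},\\
\delta_5^{23}=z_4\rho_5^{16}\delta_5^4\succeq z_4^6\rho_4^5=\rho_4^{29}.
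\end{gather*}
This covers the six pairs in \eqref{f8} with $p'=p+1$.

\smallskip\noindent\textbf{From five strands to three.}
Let $x=cbdc$. Then $bx=xd$, $dx=xb$ and $x\succeq bcb\succeq b^2$. Moreover $\delta^2=(ab)^2x$ and $\delta^3=zxab$. By \eqref{eq:A} and \eqref{eq:B},
\[
\delta^7\bar a^2=\bar c^2\delta^4\delta^3\succeq z_4\bar c\,ba\,\delta^3\succeq z^2\bar a^2ba\,\delta^3.
\]
This is equivalent to $z_5x\succeq z^3\bar b^4x\,b^2ab$. Conjugating by powers of $bd$, which commutes with $x$, we obtain for every integer $i$
\begin{equation}\label{eq:star}
z_5x\succeq z^3\bar b^4\,x\,b^iab^{3-i}\succeq z^3\,b^{i-2}ab^{3-i}.
\end{equation}
The case $i=2$ gives $z_5x\succeq z^3ab$. Using first $i=3$ and then $i=5$ gives
\[
z_5^2x\succeq z^3\bar b^4(z_5x)b^3a\succeq z^6\bar baba=z^6ab.
\]
Hence
\[
\delta^8\succeq\delta_3^{14}\succeq\delta_3^{13},\qquad \delta^{13}\succeq\delta_3^{23},\qquad \delta^7\succeq\delta_3^{12}.
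\]
The first relation gives a genus one cobordism between $T_{5,8}$ and $T_{3,14}$. The last has cost two, and $T_{3,12}$ is two saddles away from each of $T_{3,11}$ and $T_{3,13}$. Finally, $i=3$ gives
\[
\delta^{11}=z^2(z_5x)ab\,x\,ab\succeq z^5\,ba\,ab^3a\,b=z^6\,\bar aba^2\sim\delta_3^{19}.
\]

\noindent\textbf{From five strands to two.}
Conjugating \eqref{eq:C} by $a$ gives $z_4c\succeq za^2b^3$. Therefore
\[
\delta^6\succeq\delta_4^2c\,z_4\rho_4=a^4ba\,(z_4c)\,b^2a\succeq z\,a^4ba^3b^5a=z^3a^2\bar b^2a^3\bar b\succeq a^{17}.
\]
Next, $z_5=\delta^3\delta^2=zxzx$, so $z_5x=z(xzc)\,bd\,(cx)$. Here $cx\succeq bcb^2\succeq b^3$, and
\[
xzc=d^2(x\bar b)\,a^2ba^2c\succeq d^2\,ba^2\,bcb\,a^2\succeq d^2\,ba^2b^2a^2.
\]
Thus $z_5x\bar b^3=\bar d^3z_5x\succeq z\,ba^2b^2a^2b^4$. Conjugating by a power of $bd$ gives $z_5x\succeq z\,\bar ba^2b^2a^2b^9$, and hence
\[
\delta^7\succeq z\,aba^3b^2a^2b^9=b^3ab^3(za)\,ab^9=b^3ab^4ab^4ab^{10}\succeq b^{21}\sim a^{21}.
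\]

\noindent\textbf{From seven strands to five.}
Let $y=efde$, so that $\delta_7^3=\delta^3y\,cd$ and $\delta_7^5=z_5\,y\,cd\,bacb$. By \eqref{eq:C},
\[
z_7^2y\succeq z_6^2\,e\,\delta_6^2\,ed\,\rho_6^2\,de
=z_6^2\,\delta^2(ed\,c\,ed\,bc\,de)\rho^2
=z_6^2\,\delta^2(bcdcb\,e\,dcb)\rho^2.
\]
Reversing \eqref{eq:C} and conjugating by $b$ gives $z_6^2e\succeq z_5^2\,\bar b\,\delta^2cd\,\rho^2b$. Using $bcd=\bar a\delta$ and $dcb=\rho\bar a$, we get
\[
z_7^2y\succeq z_5^2(\delta^2bcdc\,\delta^2)\,cd\,(\rho^2bdcb\,\rho^2)
=z_5^4(\bar ca)\,cd\,(\rho a\bar\rho\,\bar c)=z_5^4\,d(\rho\bar d\bar c)\bar d.
\]
Both $a$ and $df$ commute with $y$, and $f$ commutes with $B_5$. So $z_7^2y\succeq z_5^4\,w\rho\bar d\bar c\,\bar w$ for every $w\in\langle a,d\rangle$. The choices $w=1$ and $w=a^2\bar d$ give, respectively,
\begin{gather*}
\delta_7^{19}\succeq z_5^5\,\rho\,bacb\sim z_5^5\,cb\,\rho\,ba=\rho^{27},\\
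\delta_7^{17}\succeq z_5^4\,\delta^3a^2cbc\,\bar a\sim z_5^4\,\delta^3a^2bc=z_5^4\,d\,\delta^3abc\sim\delta^{24}.
\end{gather*}

\noindent\textbf{From eight strands to five.}
By \eqref{eq:A}, $\delta_8^6\succeq z_6\rho_6^2=z_6\,de\,\rho^2$ and $\delta_8^5\succeq\rho^8$. Together with \eqref{eq:B}, this gives for every integer $j$
\[
\delta_8^{11}\,\bar ba^j\bar b\bar a=\bar ed^j\bar e\bar d\,\delta_8^{11}\succeq z_6\bar e\,d^j\rho^{10}\succeq z_5^3\,\rho\delta\,d^j.
\]
For $j=-1$ we get $\delta_8^{11}\succeq z_5^3\,\rho\,abc\,abab$, at cost three. Moreover
\[
\rho\,abc\,abab\sim\rho\,bcbc\,abc\sim\rho\,cbc\,abc\,a=\rho\rho_4^2c\sim\rho\,d\rho_4^2=\rho\,\bar c\rho^2,
\]
so one more saddle leads to $T_{5,18}$. For $j=0$ we use $\delta_8^{13}=\delta^2\delta_8^{11}\bar a^2\delta^2$, which follows from $\delta_8^2=\delta^2\,ed\,fe\,a_7f$ and $\delta^2=a^2\,ba\,cb\,dc$. Since $\rho\delta$ commutes with $a$ and $b$,
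\[
\delta_8^{13}\succeq z_5^3\,\delta^2\,ab^2\bar a^2\,\rho\,\delta^3\sim z_5^4\,ab^2\bar a^2\rho\sim z_5^4\,\bar b^2ab^2\rho\succeq\rho^{21}.
\]

\noindent\textbf{The pair $(4,23;8,11)$.}
By \eqref{eq:A}, $\delta_7^6\succeq z_6\,ed\,\rho_4$ and $\delta_7^4\succeq\rho_4^7$. Applying \eqref{eq:B} twice,
\[
\delta_7^{10}\bar z=\bar d^2\bar e\bar d^2\bar e\,\delta_7^{10}\succeq z_6\,\bar d^2\bar e\bar d\,z_4^2\succeq z_5\bar d\,\rho_4\delta_4z_4^2\succeq z_4^5\bar z^2.
\]
Therefore
\[
\delta_8^{11}=\delta_8^4\delta_8^7\succeq\rho_4^2\delta_4\,\delta_7^{10}\,\delta_4\rho_4
\succeq z_4^5\rho_4^2\delta_4\bar z\delta_4\rho_4
\sim z_4^6\,\bar z\,\delta_4\bar\rho_4\delta_4\sim z_4^6\,c\,\bar ba\,\bar b^2\bar a^2.
\]
This has cost four. The changes $c\mapsto\bar c$ and $\bar b^2\mapsto1$ are crossing changes of opposite signs, and they produce $\delta_4^{23}$. By \eqref{eq:tube}, the distance is at most three.
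\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
The pairs in \eqref{f1} and \eqref{f2} other than $(3,14;5,8)$ have distance one by~\cite[Theorem~1.2]{FP}. For \eqref{f3}, delete four generators from the standard braid. For \eqref{f4}, apply Lemma~\ref{lem:equal}, writing $T_{6,7}$ as $T_{7,6}$ in the last case.

For $p+p'\le6$, Feller~\cite[Corollary~3]{Fel} proves that the distance is the larger of the absolute differences of the genera and of the invariants $\upsilon=\Upsilon(1)$. Here
\[
\upsilon(T_{2,2n+1})=-n,\qquad \upsilon(T_{3,3n+1})=\upsilon(T_{4,2n+1})=-2n,\qquad \upsilon(T_{3,3n+2})=-2n-1.
\]
This covers \eqref{f5} apart from $(3,11;5,6)$, and both of those knots have distance one from $T_{3,10}$.

For each pair in \eqref{f6}, comparing row lengths shows that the bound of Lemma~\ref{lem:young} is two. For instance, $\Lambda_{7,15}$ has rows $(12,10,8,6,4,2)$ and $\Lambda_{8,13}$ has rows $(11,9,8,6,4,3,1)$. Lemmas~\ref{lem:table} and~\ref{lem:braids} cover the remaining pairs.
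\end{proof}

\section{Proof of Theorem~\ref{thm:main} Part 2: ruling out the other pairs}

Fix a pair $(p,q;p',q')$. Let $0=\Gamma(0)<\Gamma(1)<\cdots$ enumerate the semigroup generated by $p$ and $q$, and define $\Gamma'$ likewise from $p'$ and $q'$. Put
\[
D(n)=\Gamma'(n)-\Gamma(n),\qquad k=p'-p,\qquad m=q-q'.
\]
Let $\tau$ be the genus of $T_{p',q'}$ minus the genus of $T_{p,q}$, so that
\begin{equation}\label{eq:genus}
k(q'-1)=m(p-1)+2\tau.
\end{equation}
Applied to both orderings of the pair, the formula of Bodn\'ar, Celoria and Golla takes the following form.

\begin{proposition}[{\cite[Theorem~1.1]{BCG}}]\label{prop:BCG}
We have $d_\nu(T_{p,q},T_{p',q'})=\max_{n\ge0}|D(n)-\tau|$.
\end{proposition}

Suppose that $d_\nu\le g$. Since $D(0)=0$ and $D(1)=k$, we get $|\tau|\le g$ and $k\le\tau+g$. Also $\Gamma(i)\le ip$ and $\Gamma'(i)\ge\min\{ip',q'\}$, so
\begin{equation}\label{eq:q}
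q'\le ip+\tau+g\qquad\text{whenever } ik>\tau+g.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:nu}]
The method extends that of~\cite[Section~3]{FP}. We assume $|D(n)-\tau|\le2$ for all $n$, and say that a pair \emph{fails at $n$} if it violates this inequality. If $k=0$, then $(p-1)|q-q'|\in\{2,4\}$, and the pair is in \eqref{f1} or \eqref{f3}. Otherwise $1\le k\le\tau+2\le4$. Let $i$ be the least integer with $ik>\tau+2$. By \eqref{eq:genus}, the numbers $k,\tau,m,p$ determine the pair.

\smallskip\noindent\textbf{Case 1: $k\le2$ and $m\le ik$.}
The condition $q'>p'$ forces $m>k$, unless $k=1$ and $\tau\ge1$. It allows $m\le0$ only for $(2,3;3,4)$, $(2,5;3,5)$ and $(3,5;4,5)$. The values
\[
(k,\tau,m)=(1,1,3),\ (2,1,4),\ (1,2,5),\ (2,2,6)
\]
give families in \eqref{f1} and \eqref{f4}. For each other value, Table~\ref{tab:fail} gives an index $n$ at which the pair fails once $p\ge p_0$. Substituting $p<p_0$ in \eqref{eq:genus}, and keeping the coprime normalized solutions, gives only pairs listed in Theorem~\ref{thm:main}.

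\begin{table}[ht]
\small
$\begin{array}{ccc|c|cc|cc}
k&\tau&m&q'&p_0&n&\Gamma(n)&\Gamma'(n)\\\hline
1&-1&2&2p-3&5&3&2p&2p+2\\
1&0&2&2p-1&8&11&5p+2&5p+5\\
1&0&3&3p-2&4&6&4p+1&4p+4\\
1&1&1&p+2&6&5&2p+6&2p+4\\
1&1&2&2p+1&6&8&4p+6&4p+4\\
1&1&4&4p-1&9&11&7p+3&7p+7\\
1&2&1&p+4&5&2&p+5&p+4\\
1&2&2&2p+3&4&3&\ge2p+4&2p+3\\
1&2&3&3p+2&4&4&\ge3p+4&3p+3\\
1&2&4&4p+1&5&5&4p+5&4p+4\\
2&0,1,2&3&(3p-1)/2+\tau&5&2&\min\{2p,q'+3\}&q'\\
2&0&4&2p-1&8&5&3p+3&3p+6\\
2&2&4&2p+1&5&3&2p+5&2p+4\\
2&2&5&(5p+1)/2&5&3&\min\{3p,q'+5\}&\max\{2p+4,q'\}
\end{array}$
\smallskip
\caption{The families excluded in Case 1.}
\label{tab:fail}
\end{table}

\smallskip\noindent\textbf{Case 2: $k\le2$ and $m>ik$.}
By \eqref{eq:genus} and \eqref{eq:q},
\[
0<(m-ik)(p-1)\le k(i+\tau+1)-2\tau.
\]
The right side is $4$ for $k=1$. For $k=2$ it is $6$, $6$, $8$ when $\tau=0$, $1$, $2$. Exactly four of the resulting pairs are not listed in Theorem~\ref{thm:main}. They are $(5,14;6,11)$, $(5,21;6,17)$, $(7,22;9,17)$ and $(9,38;11,31)$, and they fail at $n=4$, $7$, $3$ and $4$, respectively.

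\smallskip\noindent\textbf{Case 3: $k\ge3$.}
Here $(k,\tau)$ is $(3,1)$, $(3,2)$ or $(4,2)$, and $i=2$. The condition $q'>p'$ gives $m>k$. If $q<2p$, then $D(2)\le-m$, and the pair fails at $2$. So $\Gamma(2)=2p$, and hence $q'\ge2p+\tau-2$. Combining this with \eqref{eq:genus} and \eqref{eq:q}, we get
\[
(m-2k)(p-1)=k(q'-2p+1)-2\tau,\qquad |q'-2p-\tau|\le2.
\]
The right side of the equation vanishes only for the family $(n,2n+8;n+4,2n)$. Otherwise $p-1$ divides it, which leaves finitely many pairs. Those not listed in Theorem~\ref{thm:main} are the following.
\begin{itemize}
\item Failing at $3$: $(2,19;5,6)$, $(2,23;5,7)$, $(8,25;11,18)$, $(11,32;14,25)$, $(12,35;15,28)$, $(2,27;6,7)$, $(3,20;7,8)$, $(3,23;7,9)$, $(3,26;7,10)$, $(9,29;13,20)$, $(9,32;13,22)$, $(13,38;17,29)$ and $(17,47;21,38)$.
\item Failing at $4$: $(2,25;5,8)$.
\item Failing at $5$: $(7,27;11,17)$.
\item Failing at $8$: $(5,24;9,13)$ and $(5,26;9,14)$.\qedhere
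\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds are Proposition~\ref{prop:exist}. By the result of Feller and Park recalled in the introduction, $d_\nu=1$ for the pairs in \eqref{f1} and \eqref{f2}, and $d_\nu\ge2$ for all others. By Proposition~\ref{prop:nu}, $d_\nu\ge3$ outside \eqref{f1}--\eqref{f9}.
\end{proof}

\section{Proof of Theorem~\ref{thm:g}: cobordisms of arbitrary genus}

We keep the notation of the previous section. The idea is to sort both semigroups by the same linear function on $\mathbb Z_{\ge0}^2$, and to compare the spacing of their elements on one of its level sets.

\begin{proof}[Proof of Theorem~\ref{thm:g}]
Suppose that $k\ge1$ and $d_\nu\le g$. By Proposition~\ref{prop:BCG}, the values of $D$ lie in an interval of length $2g$ containing $0$. In particular $k\le2g$. Put $i=\lfloor2g/k\rfloor+1$, so that $2g<ik\le4g$. By \eqref{eq:q}, $q'\le ip+2g$. Thus for each $p$ there are finitely many choices of $p'$, $q'$ and $\tau$, which proves the last assertion.

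Now assume $p>80g^{5/2}$. By Lemma~\ref{lem:equal}, it suffices to show that $pq=p'q'$ and $d_\nu\ge\lcm(k,m)-(k+m)/2$. From \eqref{eq:genus} we get
\[
kp-2g\le m(p-1)\le4gp+4g^2+2g,
\]
so $k\le m\le4g$. Write $m=hb$ and $k=hc$ with $h=\gcd(k,m)$, and put
\[
\ell=hbc=\lcm(k,m),\qquad e=cq-bp,\qquad f=bp'-cq'.
\]
Since $c<p$, coprimality shows that $e$ and $f$ are non-zero. Direct computation gives
\begin{equation}\label{eq:ef}
e+f=2\ell,\qquad h(e-f)=2(p'q'-pq)=2(2\tau+k-m).
\end{equation}
Hence $|e|,|f|\le\ell+6g$.

Define the \emph{level} of $(u,v)\in\mathbb Z_{\ge0}^2$ to be $L=cu+bv$. Then $0\le v\le L/b$, and
\[
c(up+vq)=Lp+ev,\qquad c(up'+vq')=Lp'-fv.
\]
Call $L$ \emph{low} if $(L+1)(\ell+6g)<bp$. For each of the two linear forms, the values on a low level are distinct, and they are smaller than all values on higher levels. The points of a low level therefore occupy the same set of positions in the enumerations $\Gamma$ and $\Gamma'$.

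We claim that $b\le i$. Otherwise $(i,0)$ is the only point of level $ic$. This level is low, because
\[
\frac{(ic+1)(\ell+6g)}{b}\le2ikc+12gc\le40g^2<p.
\]
So $D$ takes the value $ik>2g$, a contradiction. It follows that $\ell=bk\le4g$, and that $c\le\sqrt\ell\le2\sqrt g$.

Next consider $L=(2g+1)bc$. This level is low, because
\[
\frac{(L+1)(\ell+6g)}{b}\le(2g+2)\,c\cdot10g\le80g^{5/2}<p.
\]
It contains $2g+2$ points. Their values form an arithmetic progression of difference $|e|$ in the first semigroup, and of difference $|f|$ in the second. So $D$ changes by $(2g+1)(|f|-|e|)$ across this level, which forces $|e|=|f|$. By \eqref{eq:ef}, we conclude that $e=f$, that $pq=p'q'$, and that $\tau=(m-k)/2$.

Finally, $(b-1,0)$ is the only point of the low level $(b-1)c$. Hence $D$ takes the value $(b-1)k=\ell-k$, and Proposition~\ref{prop:BCG} gives
\[
d_\nu\ge\ell-k-\tau=\ell-\frac{k+m}{2}.\qedhere
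\]
\end{proof}

\begin{thebibliography}{BCG}

\bibitem[Baa]{Baa} S.~Baader, \emph{Scissor equivalence for torus links}, Bull. Lond. Math. Soc. \textbf{44} (2012); arXiv:1011.0876.

\bibitem[BCG]{BCG} J.~Bodn\'ar, D.~Celoria and M.~Golla, \emph{A note on cobordisms of algebraic knots}, Algebr. Geom. Topol. \textbf{17} (2017); arXiv:1509.08821.

\bibitem[Fel]{Fel} P.~Feller, \emph{Optimal cobordisms between torus knots}, Comm. Anal. Geom. \textbf{24} (2016); arXiv:1501.00483.

\bibitem[FP]{FP} P.~Feller and J.~Park, \emph{Genus one cobordisms between torus knots}, arXiv:1910.01672.

\bibitem[GL]{GL} P.~Galashin and T.~Lam, \emph{Monotone links in DAHA and EHA}, arXiv:2307.16794.

\bibitem[HW]{HW} J.~Hom and Z.~Wu, \emph{Four-ball genus bounds and a refinement of the Ozsv\'ath--Szab\'o tau invariant}, J. Symplectic Geom. \textbf{14} (2016).

\bibitem[KM]{KM} P.~Kronheimer and T.~Mrowka, \emph{Gauge theory for embedded surfaces, I}, Topology \textbf{32} (1993).

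\end{thebibliography}

\end{document}
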